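# Head-on infall of two compact objects: the energy flux beyond 3.5 post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational-wave energy flux of two nonspinning bodies falling together from rest at infinity has been evaluated to 3.5 post-Newtonian (PN) order. We extend it in two ways. In the test-mass limit we derive an exact Laplace representation of the early waveform, which generates every PN order, and give the complete flux through 5.5PN order. For arbitrary mass ratio we evaluate all logarithmic terms at 4PN and 4.5PN order, with the transcendental constants that accompany them. These include the tails of memory and the tails-of-tails-of-tails. At each of these two orders one nonlogarithmic polynomial in the mass ratio, vanishing in the test-mass limit, is left undetermined.

## I. Introduction

Radial infall is the simplest radiating two-body problem in general relativity, and a standard meeting point for black-hole perturbation theory and PN theory. Davis, Ruffini, Press and Price [1] solved its test-mass limit numerically. Simone, Poisson and Will [2] found the 2PN flux for arbitrary masses, and Mishra and Iyer [3] reached 3PN order with the multipolar post-Minkowskian (MPM) formalism.

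Bini and Di Russo [4] recently returned to the problem analytically, and Di Russo and Bini [5] obtained the flux for infall from infinity at 3.5PN order. To our knowledge this is the highest order evaluated so far, even for a test mass. A 4PN flux for generic orbits is contained in the ancillary file of [6], but we know of no evaluation of its hereditary integrals on a radial orbit.

We consider infall from rest at infinity and obtain three results.

1. For a test mass, an exact formula for the early waveform, Eq. (3.6), whose expansion gives all PN orders.
2. The complete test-mass flux through 5.5PN order, Eqs. (5.5) and (5.6).
3. For any mass ratio, the 4PN and 4.5PN coefficients up to one nonlogarithmic polynomial each, Eqs. (7.3) and (7.4).

We use the low-frequency methods of [9, 10] and the nonlinear multipole interactions computed in [7, 8]. Writing each multipole as a tail factor acting on a source follows the practice for circular orbits [11].

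Section II fixes the notation and Sec. III derives the exact formula. Sections IV and V compute the multipole moments and hereditary terms. Section VI treats arbitrary mass ratio, Sec. VII collects the flux, and Sec. VIII states what remains open. The Appendix computes the tail factor.

## II. The far-zone energy flux

Let $m$ be the total mass, $\nu$ the symmetric mass ratio and $\mu=\nu m$. We set $G=c=2m=1$. The binding energy vanishes initially, so the ADM mass is $m$.

The current moments vanish. We write the time derivative of the radiative mass $\ell$-pole as $\pm\mu N_\ell\,n_{\langle i_1}\cdots n_{i_\ell\rangle}$, with $\mathbf n$ along the axis. The multipole formula for the flux, Eq. (2.1) of [6], becomes
$$
\mathcal F=\frac{\nu^2}{30}\sum_{\ell\ge2}k_\ell N_\ell^2,\qquad k_\ell=\frac{15(\ell+1)(\ell+2)}{2(\ell-1)\ell\,(2\ell+1)!!\,(2\ell-1)!!}. \tag{2.1}
$$
Thus $k_2,\dots,k_5=1,\frac1{63},\frac1{5292},\frac1{623700}$.

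We expand in the Bondi time $u\to-\infty$, through
$$
v=\Big(\frac{4Gm}{3c^3|u|}\Big)^{1/3},\qquad w=v^2 .
$$
At Newtonian order $v$ is the relative speed and the separation is $z=1/w$. The only gauge freedom in this parametrization is the origin of $u$.

Let $s=\partial_u$. Writing $v^n$ as a superposition of exponentials $e^{su}$ with $s>0$ gives
$$
s^a v^n=\frac{\Gamma(n/3+a)}{\Gamma(n/3)}\Big(\frac{3v^3}{2}\Big)^a v^n,\qquad s\,v^n=\frac n2v^{n+3}. \tag{2.2}
$$
With $\psi$ the digamma function, define
$$
D=\ln 2s+\gamma_E-\tfrac{21}{10},\qquad L_n=\ln 3v^3+\gamma_E+\psi(\tfrac n3)-\tfrac{21}{10}.
$$
Differentiating (2.2) in $a$ gives
$$
Dv^n=L_nv^n,\quad D^2v^n=\big[L_n^2+\psi'(\tfrac n3)\big]v^n,\quad D^3v^n=\big[L_n^3+3L_n\psi'(\tfrac n3)+\psi''(\tfrac n3)\big]v^n. \tag{2.3}
$$
The action on $v^n\ln v$ follows by differentiating in $n$. These rules evaluate every tail integral below. We abbreviate
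$$
L\equiv L_8=\ln\frac{v^3}{\sqrt3}+\frac{\pi}{2\sqrt3},\qquad K\equiv L_{10}=L-\frac\pi{\sqrt3}+\frac{291}{140}. \tag{2.4}
$$

The $N$PN term of the $\ell$th source moment is proportional to $w^{N-\ell}$ and contributes to $N_\ell$ at order $v^{2N+\ell+3}$. If $\ell-N$ is a nonnegative multiple of 3, it is a polynomial in $u$ and does not radiate. Cancellations of this kind were noticed in [2].

## III. The exact waveform of a test mass

### A. Reduction of the source

Let $r$ be the Schwarzschild radial coordinate, $y=\sqrt r$, $f=1-1/r$ and $r_*=r+\ln(r-1)$. The geodesic is
$$
t=-\tfrac23y^3-2y+\ln\frac{y+1}{y-1},\qquad \frac{dt}{dr}=-\frac yf. \tag{3.1}
$$
Set $\eta=(\ell-1)(\ell+2)$, $\sigma=\eta(\eta+2)$ and $\chi=\eta r+3$. In the frequency domain $s=-i\omega$, and the source of the Zerilli equation is proportional to $fBe^{-st}$ [1], where
$$
B=\frac y\chi-\frac{2\eta}{s\chi^2}.
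$$

Let $X$ solve the Regge–Wheeler equation
$$
(fX')'=(s^2/f+V)X,\qquad V=\ell(\ell+1)/r^2-3/r^3, \tag{3.2}
$$
with $X\propto e^{sr_*}$ at the horizon. Let $A(s)$ be the coefficient of $e^{sr_*}$ in $X$ at infinity. The Zerilli solution with the same $A$ is [12]
$$
X_Z=\frac{(\sigma+18f/r\chi)X+6fX'}{\sigma+6s}.
$$
By the Green-function formula, the Fourier transform of $N_\ell$ is a constant times $A^{-1}\int_1^\infty dr\,Be^{-st}X_Z$.

For $\pm\operatorname{Im}s>0$ we turn the path to infinity along $\arg y=(\pm\pi-\arg s)/3$, where $e^{-st}$ decays. This continues the integral into the two quadrants with $\operatorname{Re}s>0$. There we may integrate by parts freely, since $e^{-st}X\sim(r-1)^{2s}$ at the horizon.

Removing $X'$ in this way leaves $\int dr\,e^{-st}X\,C$, with
$$
C=(\sigma+18f/r\chi)B-6(fB)'-6syB.
$$
By (3.2) we may add to $C$ the expression
$$
E[\xi]=(f\xi')'+2sy\xi'+\big(s^2r+s/2y-V\big)\xi
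$$
for any rational $\xi$ regular on the path. A similar device is used to improve numerical convergence in [13]. Collecting powers of $s$ and using $\sigma r^2+6r-9=r^3V\chi$, we find
$$
C+E[6/s\chi]=V\,(y^3-2/s).
$$
Adding $E[-2/s]$ turns this into $Vy^3-1/y-2sr$. We integrate the last term by parts using $sr\,e^{-st}=yf\,\partial_re^{-st}$. The result is
$$
\tilde N_\ell(s)=s^{\ell+1}T_\ell(s)\int_1^\infty dr\,y\,e^{-st}\,\mathcal DX, \tag{3.3}
$$
$$
\mathcal D=\frac{2f\partial_r+\ell(\ell+1)/r-2/r^2}{(\ell+1)(\ell+2)}, \tag{3.4}
$$
$$
T_\ell=\frac{(2\ell+1)!!\;e^{41s/60}}{2s^{\ell+1}A\,(1+6s/\sigma)}. \tag{3.5}
$$
The overall constant is fixed by the Newtonian limit, where $X\to r^{\ell+1}$, $\mathcal DX\to r^\ell$ and $T_\ell\to1$. The factor $e^{41s/60}$ is our choice of origin for $u$.

### B. Laplace representation

Let $\Gamma$ run from $y=\infty\,e^{-i\pi/3}$ to $y=\infty\,e^{i\pi/3}$, passing to the right of $y=1$. For each $\ell$ and all sufficiently negative $u$,
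$$
\boxed{\,N_\ell(u)=\int_0^\infty ds\,e^{su}s^{\ell+1}T_\ell(s)\int_\Gamma\frac{dr}{2\pi i}\,y\,e^{-st}\,\mathcal DX\,} \tag{3.6}
$$

To derive this, normalize $X$ to $e^{sr_*}$ at the horizon, which does not change (3.3). The potential $fV$ is positive and integrable in $r_*$. Hence $A$ has no zeros for $\operatorname{Re}s\ge0$, $s\ne0$, and tends to 1 at large $|s|$.

On the turned path, Gronwall's inequality bounds $X$ and $X'$ by $c_1e^{c_1|s||y|^2}$ for $|s|\ge1$. Also $|e^{-st}|\le e^{|s|(c_1|y|^2-c_2|y|^3)}$ with $c_2>0$. So $\tilde N_\ell$ is of exponential type in each quadrant.

On the imaginary axis $\tilde N_\ell$ is polynomially bounded, because each integration by parts along the real path gains a factor $1/y$. The Phragmén–Lindelöf theorem then bounds $|\tilde N_\ell|$ in each quadrant by a polynomial times $e^{c_3\operatorname{Re}s}$. Near the origin $\tilde N_\ell=O(s^{\ell/3})$.

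For $u<-c_3$ we may therefore fold both halves of the Fourier contour onto the positive real axis. The two radial paths differ by $\Gamma$, which gives (3.6).

By Watson's lemma, the PN series follows from the small-$s$ expansion of the integrand. We can place $\Gamma$ at $|r|\gtrsim s^{-2/3}$, so the integral never enters the strong-field region and needs no cutoff. There $X$ is a sum of two convergent Floquet series in $r$. Their coefficients, and $A$, are known to any order in $s$ [9].

Since $y\,dr=-f\,dt$, the inner integral is a Hankel integral in $-t$. Thus (3.6) maps each term $s^ar^j$ to $s^a$ acting on $fr^j$, evaluated on the orbit at $t=u$.

To expand $fr^j$, write (3.1) as $v^{-3}=r^{3/2}\,\Theta(1/r)$, where
$$
\Theta(q)=\sum_{k\ge0}\frac{3q^k}{3-2k}.
$$
Lagrange inversion for $r^{j+3/2}$, followed by one time derivative, gives
$$
fr^j=\sum_{n\ge0}\theta_n\!\Big(\tfrac23(n-j)-1\Big)\,w^{n-j},\qquad \theta_n(e)=[q^n]\,\Theta(q)^e. \tag{3.7}
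$$
Equations (2.2), (3.6) and (3.7) reduce every PN order to finite algebra. We shall need $\theta_0=1$ and
$$
\theta_1=3e,\quad \theta_2=\tfrac32e(3e-5),\quad \theta_3=\tfrac92e^3-\tfrac{45}2e^2+17e,\quad \theta_4=\tfrac{27}8e^4-\tfrac{135}4e^3+\tfrac{633}8e^2-\tfrac{987}{20}e .
$$

## IV. The multipole moments

The counting is $s\sim v^3$ and $r\sim v^{-2}$. At $s=0$ the regular solution $X$ is a polynomial. The decaying static solution first enters at order $s$, that is, at relative order $sr^{-2\ell-1}=O(v^{13})$. Up to relative errors of order $v^{12}$ (here and below, modulo logarithms) we may therefore normalize $X$ so that
$$
X=r^{\ell+1+\delta_\ell s^2}\sum_{k,i\ge0}b_{ki}\,s^{2k}r^{2k-i},\qquad b_{00}=1,\quad b_{12}=0, \tag{4.1}
$$
with $b_{0i}=0$ for $i>\ell-2$. With $j=\ell+2k-i$, Eq. (3.2) gives
$$
[j(j+1)-\ell(\ell+1)]b_{ki}-(j-1)(j+3)b_{k,i-1}+\delta_\ell\big[(2j+1)b_{k-1,i-2}-(2j+2)b_{k-1,i-3}\big]=\sum_{i'\le i}b_{k-1,i'}.
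$$
The case $(k,i)=(1,2)$ yields the known exponents
$$
\delta\equiv\delta_2=\tfrac{107}{210},\qquad\delta_3=\tfrac{13}{42},\qquad\delta_4=\tfrac{1571}{6930}.
$$
The coefficients we need, listed in increasing $i$, are:

| $\ell$ | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|---|
| 2 | $1$ | $\frac1{14},\frac{13}{42},0,-\frac{319}{420}$ | $\frac1{504},\frac1{54},\frac{3901}{123480}$ | $\frac1{33264},\frac{53}{118800}$ | $\frac1{3459456}$ |
| 3 | $1,-\frac56$ | $\frac1{18},\frac16$ | $\frac1{792}$ | | |
| 4 | $1,-\frac32,\frac{15}{28}$ | $\frac1{22},\frac{21}{220},0$ | $\frac1{1144},\frac{553}{102960}$ | $\frac1{102960}$ | |
| 5 | $1,-\frac{21}{10}$ | $\frac1{26}$ | | | |

Then $\mathcal DX=\sum g_{ki}s^{2k}r^{j+\delta_\ell s^2}$, where
$$
(\ell+1)(\ell+2)g_{ki}=[\ell(\ell+1)+2j+2]b_{ki}-(2j+6)b_{k,i-1}+2\delta_\ell(b_{k-1,i-2}-b_{k-1,i-3}).
$$
By Sec. III we have $N_\ell=T_\ell\,s^{\ell+1}J_\ell$, with the effective source moment
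$$
J_\ell=\sum_{k,i,n}g_{ki}\,(1-\delta_\ell s^2\partial_p)\Big[\theta_n(\tfrac23p-1)\,s^{2k}w^p\Big]_{p=n+i-\ell-2k}. \tag{4.2}
$$

Write the nonlogarithmic part as $\sum_Na_Nw^{N-\ell}$, with $a_0=1$. Below, the contributions of $k=0,1,\dots$ are shown separately, followed by that of the $\partial_p$ term. For $\ell=2$,
$$
\begin{aligned}
a_1&=-\tfrac{17}3+\tfrac{20}{21}=-\tfrac{33}7,\qquad a_2=14-\tfrac{143}{56}+\tfrac{45}{112}=\tfrac{1327}{112},\\
a_3&=-\tfrac{31}3+\tfrac{2267}{1260}-\tfrac5{16}+\tfrac{65}{1188}+\tfrac52\delta=-\tfrac{1250411}{166320},\\
a_4&=-\tfrac{499}{45}+\tfrac{8179}{5040}-\tfrac{45713}{222264}+\tfrac{47}{960}-\tfrac{2975}{269568}-\tfrac53\delta=-\tfrac{538488697}{51367680},\\
a_5&=-\tfrac1{35}-\tfrac32\delta a_2=-\tfrac{142437}{15680}.
\end{aligned} \tag{4.3}
$$
In $a_5$ the terms with $k\ge1$ vanish because $s^{2k}w^{3-3k}=0$. The logarithmic part of $J_2$ is $-\delta\,(w+\frac{33}{14}w^2)\ln w$.

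The radiating terms of the higher moments are
$$
\begin{aligned}
\ell=3:\quad&a_1=-\tfrac{33}4+\tfrac76=-\tfrac{85}{12},\qquad a_2=\tfrac{379}{12}-\tfrac{53}9+\tfrac{49}{72}=\tfrac{211}8;\\
\ell=4:\quad&a_2=\tfrac{7779}{140}-\tfrac{6839}{660}+\tfrac{133}{132}=\tfrac{71163}{1540},\\
&a_3=-\tfrac{13577}{84}+\tfrac{758953}{20790}-\tfrac{973}{195}+\tfrac{833}{1872}+\tfrac{13}2\delta_4=-\tfrac{277181389}{2162160};\\
\ell=5:\quad&a_1=-\tfrac{40}3+\tfrac{253}{156}=-\tfrac{609}{52}.
\end{aligned} \tag{4.4}
$$
The logarithmic parts of $J_3$ and $J_4$ are $-\frac92\delta_3\ln w$ and $-10\delta_4w^{-1}\ln w$.

## V. Hereditary contributions for a test mass

For the normalization (4.1), the Appendix gives
$$
T_\ell=\mathcal T_\ell\,e^{(\kappa_\ell+21\delta_\ell/10)s^2},\qquad \ln\mathcal T_\ell=-s(D-d_\ell)+s^2\Big(\delta_\ell D+\frac{\pi^2}{12}\Big)+\Omega_\ell s^3+O(s^4). \tag{5.1}
$$
The constants we need are $d_2,\dots,d_5=0,\frac7{10},\frac{21}{20},\frac{181}{140}$ and
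$$
\kappa_2=-\frac{782639}{352800},\qquad \kappa_4=-\frac{1751089}{960498},\qquad \Omega_2=\frac{\delta\pi^2}6-\frac{\zeta(3)}3-\frac{259}{5184}.
$$

Applying the local operators first, we obtain $N_\ell=\mathcal T_\ell S_\ell$, where
$$
S_2=v^5\big[1+n_2v^2+(n_6-20\delta\ln v)v^6+(n_8-35n_2\delta\ln v)v^8+n_{10}v^{10}\big], \tag{5.2}
$$
$$
n_2=\tfrac{33}7,\quad n_6=-\tfrac{110686421}{1164240},\quad n_8=-\tfrac{738346069}{1467648},\quad n_{10}=-\tfrac{11537397}{15680}, \tag{5.3}
$$
and
$$
\begin{aligned}
S_3&=-\tfrac{425}{24}v^8-\tfrac{1477}{16}v^{10}-\tfrac{3159}{112}v^{12},\qquad S_5=\tfrac{175}4v^8+\tfrac{21315}{52}v^{10},\\
S_4&=-10v^7\Big[1-\tfrac{71163}{1540}v^4-\big(\tfrac{73005163531}{285405120}+35\delta_4\ln v\big)v^6\Big].
\end{aligned} \tag{5.4}
$$

By (2.3), the coefficients of $s^2$ and $s^3$ in $\mathcal T_2$ multiply $v^n$ by
$$
\begin{aligned}
t_2(n)&=\tfrac12\big[L_n^2+\psi'(\tfrac n3)\big]+\delta L_n+\tfrac{\pi^2}{12},\\
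t_3(n)&=-\tfrac16\big[L_n^3+3L_n\psi'(\tfrac n3)+\psi''(\tfrac n3)\big]-\delta\big[L_n^2+\psi'(\tfrac n3)\big]-\tfrac{\pi^2}{12}L_n+\Omega_2 .
\end{aligned}
$$
Hence $N_2=v^5\sum h_nv^n$, and the nonzero coefficients through $n=11$ are
$$
\begin{aligned}
h_0&=1,\qquad h_2=n_2,\qquad h_3=-\tfrac52L,\qquad h_5=-\tfrac72n_2K,\\
h_6&=n_6-20\delta\ln v+10\,t_2(11),\\
h_8&=n_8-35n_2\delta\ln v+\tfrac{35}2n_2\,t_2(13),\\
h_9&=55\,t_3(14)-\tfrac{11}2(n_6-20\delta\ln v)L_{14}+10\delta\big[L_{14}+\tfrac{11}3\psi'(\tfrac{14}3)\big],\\
h_{10}&=n_{10},\\
h_{11}&=\tfrac{2145}4t_3(16)-\tfrac{13}2(n_8-165\delta\ln v)L_{16}+\tfrac{165}2\delta\big[L_{16}+\tfrac{13}3\psi'(\tfrac{16}3)\big].
\end{aligned} \tag{5.5}
$$
The other multipoles are
$$
\begin{aligned}
N_3&=S_3+\tfrac{425}6(L_{11}-d_3)v^{11}+\tfrac{7385}{16}(L_{13}-d_3)v^{13},\\
N_4&=S_4+35(L_{10}-d_4)v^{10}-\tfrac{71163}{28}(L_{14}-d_4)v^{14}\\
&\quad-175\big[\tfrac12(L_{13}-d_4)^2+\tfrac12\psi'(\tfrac{13}3)+\delta_4L_{13}+\tfrac{\pi^2}{12}\big]v^{13},\\
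N_5&=S_5-175(L_{11}-d_5)v^{11}-\tfrac{106575}{52}(L_{13}-d_5)v^{13},\\
N_7&=-\tfrac{2695}2v^{10}.
\end{aligned} \tag{5.6}
$$
Both $N_6$ and $N_{\ell\ge8}$ are $O(v^{11})$, so they first affect the flux at 6PN order. Equations (2.1), (5.5) and (5.6) therefore give the **complete test-mass flux through 5.5PN order**.

## VI. Arbitrary mass ratio

We use the following structure of the MPM waveform through 4.5PN order [6–8].

- The radiative quadrupole consists of the linear tails $m^k\times M_{ij}$, quadratic terms whose time derivative is local, and the 4PN interaction $m\times M_{ij}\times M_{kl}$. Here $M_{ij}$ is the canonical quadrupole, and terms involving angular momentum vanish.
- The only logarithmic time integral in the motion and in $M_{ij}$ is the 4PN tail of radiation reaction [14, 15].
- All other logarithms are $\ln(z/r_0)$ and $\ln(z/r_0')$. The regularization scales $r_0$ and $r_0'$ cancel from the waveform as a function of $u$.

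By the last property, the local logarithms simply replace $r_0$ by $z$ in the hereditary integrals. The logarithmic terms can therefore be found without the local 4PN and 4.5PN terms.

### A. Conservative terms

Setting the conserved energy of [3] to zero gives, with $\gamma=m/z$,
$$
\begin{aligned}
\frac{\dot z^2}{2\gamma}={}&1+\big(-5+\tfrac52\nu\big)\gamma+\big(13-\tfrac{81}4\nu+5\nu^2\big)\gamma^2\\
&+\Big[-25+\Big(\tfrac{22167}{140}+\tfrac{41\pi^2}{16}-22\ln\frac z{r_0'}\Big)\nu-\tfrac{445}8\nu^2+8\nu^3\Big]\gamma^3 .
\end{aligned}
$$
We integrate this and insert it in the 3PN quadrupole of [3], with $r_0=1$. The scale $r_0'$ cancels, and the quadrupole divided by $\mu n_{\langle i}n_{j\rangle}$ is
$$
w^{-2}-\frac{33-8\nu}{7w}+\text{const}+(\hat a_3-\delta\ln w)\,w, \tag{6.1}
$$
$$
\hat a_3=-\tfrac{4461257}{415800}+\big(\tfrac{2845}{462}-\tfrac{41\pi^2}{192}\big)\nu-\tfrac{617}{1848}\nu^2-\tfrac{47}{4158}\nu^3 .
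$$
These coefficients agree with Eq. (4.4) of [5].

The linear MPM tails are given in Eqs. (2.5), (2.7) and (2.16) of [6]. With our origin of $u$, their Laplace transform equals $T_2\exp(\frac{80923}{25200}s^2-\frac12s^3)$ through order $s^3$. The extra factor is a local redefinition of the moment. Equation (4.3) then requires
$$
\hat a_3\big|_{\nu=0}+\tfrac{80923}{25200}=-\tfrac{1250411}{166320},
$$
which holds exactly. This is an independent 3PN check of Secs. III–V.

Consequently (5.2) holds for all $\nu$ through 3PN order, apart from the 2.5PN term found next, with
$$
n_2=\frac{33-8\nu}7,\qquad n_6=-\tfrac{110686421}{1164240}+\big(\tfrac{14225}{231}-\tfrac{205\pi^2}{96}\big)\nu-\tfrac{3085}{924}\nu^2-\tfrac{235}{2079}\nu^3. \tag{6.2}
$$
The term $-35n_2\delta\ln v$ also keeps its form, by the replacement $r_0\to z$.

The higher moments of [3] multiply the leading terms of $S_3$, $S_4$ and $S_5$ by $\sqrt{1-4\nu}\,(1-\frac4{17}\nu)$, $1-3\nu$ and $\sqrt{1-4\nu}\,(1-2\nu)$, respectively. Through 4.5PN order in the flux, their only logarithms are the first tails of these leading terms.

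### B. Radiation reaction at 2.5PN order

Let $Q=\mu v^{-4}$ be the Newtonian quadrupole. Its derivatives are $Q^{(k)}=\mu q_kv^{3k-4}$, with
$$
(q_0,\dots,q_7)=(1,-2,1,1,\tfrac52,10,55,385).
$$
The trace-free product of two tensors $n_{\langle i}n_{j\rangle}$ is $\frac13n_{\langle i}n_{j\rangle}$. A small extra acceleration $\epsilon v^{n+6}$ shifts the orbit according to $\Delta\ddot z=v^6\Delta z+\epsilon v^{n+6}$, so that
$$
\Delta z=\frac{4\epsilon\,v^n}{(n-1)(n+4)}. \tag{6.3}
$$

The harmonic-gauge reaction of [3] reduces on our orbit to $-\frac43\nu v^9$. This equals the Burke–Thorne acceleration $-\frac4{15}zQ^{(5)}$. By (6.3) it changes $Q$ by the fraction $-\frac{16}{21}\nu v^5$. The explicit 2.5PN term of the source quadrupole and the gauge-moment term of [3] add the fraction
$$
\big(-\tfrac67+1\big)\nu v^5=\tfrac27Q^{(3)}. \tag{6.4}
$$

Including the quadrupole–quadrupole interaction, Eq. (2.6) of [6], the term added to $S_2$ is
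$$
\nu v^{10}\Big[\tfrac72\big(-\tfrac{13}{21}\big)+\tfrac16\big(\tfrac17q_0q_6-\tfrac47q_1q_5-q_2q_4-\tfrac47q_3^2\big)\Big]=\tfrac{15}{28}\nu v^{10}. \tag{6.5}
$$
This agrees with [5] once one allows for their time variable, which decreases during the fall and so reverses the sign of this term. It differs from [3], where the reactive velocity is taken from an adiabatic relation and not from the equation of motion.

### C. Nonlinear tails at 4PN order

Define
$$
Hg(u)=\int_0^\infty d\tau\,\ln\frac{\tau}{2r_0}\;\dot g(u-\tau).
$$
By (2.3), $Hv^n=-(L_n+\frac{21}{10}+\ln r_0)v^n$. After $r_0\to z$, and up to rational constants, $H$ acts as
$$
H_L=2\ln v-L\ \ \text{ on } Q^{(k)},\qquad H_K=2\ln v-K\ \ \text{ on } Q^{(k)}Q^{(k')}.
$$
We list the contributions to the coefficient of $\nu v^{13}$ in $N_2$.

*The orbit.* The near-zone tail is the 2.5PN reaction field with $Q$ replaced by $R=Q+4mH\dot Q$, up to local terms [14]. In the Burke–Thorne gauge the extra acceleration is $-\frac{44}3\nu H_Lv^{12}$. By (6.3), $Q$ changes by the fraction $-\frac{176}{75}\nu H_Lv^8$. Since $s^3v^4=35v^{13}$, the contribution is $-\frac{1232}{15}H_L$.

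*The canonical moment.* The gauge moments, including their tails [16], only relabel coordinates, so we may match the source directly to the canonical exterior metric. Its regular part depends on $R$ only through $R^{(3)}_{ij}$ and higher derivatives. In the Burke–Thorne gauge the source enters the matching only through its trace-free moments.

Dimensional analysis then leaves a single possible response, proportional to $Q_{a\langle i}R^{(3)}_{j\rangle a}$. Equation (6.4) fixes its coefficient to be $\frac67$. Its tail part, $\frac{24}7m\,Q_{a\langle i}HQ^{(4)}_{j\rangle a}$, is the nonlocal quadrupole of [15]. It contributes $35\cdot\frac57H_L=25H_L$.

*Tails of memory.* On the axis, the $r_0$-dependent part of the interaction found in [7] (Eq. (2.9) of [6]) adds to the radiative quadrupole
$$
\begin{aligned}
\frac{8m}{21}\Big\{&\int_{-\infty}^u Q^{(4)}HQ^{(3)}\,du'-2Q^{(2)}HQ^{(4)}-\tfrac52Q^{(1)}HQ^{(5)}+\tfrac12Q\,HQ^{(6)}\\
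&-H\int_{-\infty}^u\big[\tfrac52Q^{(3)}Q^{(4)}+3Q^{(2)}Q^{(5)}+\tfrac52Q^{(1)}Q^{(6)}+QQ^{(7)}\big]du'\Big\}.
\end{aligned}
$$
After one time derivative, the first line contributes $\frac2{21}\cdot365\,H_L$ and the second $-\frac2{21}\cdot\frac{585}4H_K$.

The remaining logarithms of this interaction depend on the origin of $u$. They equal the ordinary tail of the quadrupole–quadrupole term. Together with the linear tail they form the tail of (6.5), which contributes $-\frac{75}{28}K$.

The sum of these contributions adds to $h_8$
$$
\nu\Big[-\tfrac{783}{35}H_L-\tfrac{195}{14}H_K-\tfrac{75}{28}K\Big]=\nu\Big[\tfrac{783}{35}L+\tfrac{45}4K-\tfrac{363}5\ln v\Big]. \tag{6.6}
$$

These inputs can be checked on a circular orbit with the usual frequency parameter $x$. The linear tails, the orbit, the two quadrupole–quadrupole terms and the angular-momentum tail of [6] contribute $-\frac{2782}{2205}$, $\frac{256}{15}$, $-\frac{80}{21}$ and $\frac{16}3$ to the coefficient of $\nu x^4\ln x$ in the dominant mode. Their sum is the value $\frac{7642}{441}$ of [6].

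No further nonlinear tail enters at 4.5PN order. Thus $h_9$ is given by (5.5) and (6.2), up to a polynomial in $\nu$.

## VII. The energy flux through 4.5PN order

Write
$$
\mathcal F=\frac{\nu^2c^5}{30\,G}\,v^{10}\Big[1+\sum_{n\ge2}F_nv^n\Big]. \tag{7.1}
$$
With $L,K$ from (2.4) and $n_2,n_6$ from (6.2), define
$$
\begin{aligned}
Z&=n_6+5\psi'(\tfrac{11}3)+\tfrac{5\pi^2}6-\tfrac{214}{21}\ln v,\qquad e_4=\tfrac{25}{1323}(1-3\nu)^2,\\
e_6&=(1-4\nu)\Big[\tfrac{625}{36288}(17-4\nu)^2+\tfrac{175}{57024}(1-2\nu)^2\Big].
\end{aligned}
$$
The previously known orders take the form
$$
\begin{aligned}
F_2&=2n_2,\qquad F_3=-5L,\qquad F_4=n_2^2+e_4,\qquad F_5=\tfrac{15}{14}\nu-n_2(5L+7K),\\
F_6&=\tfrac{65}4L^2+\tfrac{743}{42}L+2Z+e_6+\tfrac{1171}{224},\\
F_7&=-7n_2^2K-7e_4\big(K-\tfrac{21}{20}\big)+\nu P_7(\nu).
\end{aligned} \tag{7.2}
$$
The condition $F_3=-5L$ characterizes our origin of $u$ invariantly. The polynomial $P_7$ belongs to the calculation of [5] and is not used here.

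At the next two orders the quadrupole gives $2(h_8+h_2h_6+h_3h_5)$ and $2(h_9+h_3h_6)$, up to polynomials that vanish at $\nu=0$. Here $h_5$ and $h_8$ include (6.5) and (6.6). To the same accuracy, the multipoles $\ell=3,4,5$ add
$$
\tfrac{89675}{1728}-\tfrac{39535}{22638}+\tfrac{7105}{123552}\quad\text{to }F_8,\qquad -8e_6L+\tfrac{469625}{36288}+\tfrac{1285}{57024}\quad\text{to }F_9 .
$$
Using $L_{n+3}=L_n+3/n$, we obtain the **4PN coefficient**
$$
\begin{aligned}
F_8={}&\frac{33-8\nu}7\Big[10L^2+\tfrac{35}2LK+\tfrac{35}2K^2+\tfrac{743}{42}L+\tfrac{85}3K-\tfrac{1177}{21}\ln v\\
&\qquad\qquad+10\psi'(\tfrac{11}3)+\tfrac{35}2\psi'(\tfrac{13}3)+\tfrac{55\pi^2}{12}\Big]\\
&+\nu\Big[\tfrac{5889}{140}L+\tfrac{45}2K-\tfrac{726}5\ln v\Big]-\frac{101428663279}{56504448}+\nu P_8(\nu)
\end{aligned} \tag{7.3}
$$
and the **4.5PN coefficient**
$$
\begin{aligned}
F_9={}&-\tfrac{130}3L^3-\tfrac{22831}{168}L^2-\big(\tfrac{15871}{168}+8e_6\big)L-\big(16L+\tfrac{57}8\big)Z\\
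&-\tfrac{55}3\psi''(\tfrac{11}3)-\tfrac{1177}{63}\psi'(\tfrac{11}3)+\tfrac{1177}{126}\pi^2-\tfrac{110}3\zeta(3)-\frac{5078485}{456192}+\nu P_9(\nu).
\end{aligned} \tag{7.4}
$$
The polynomials $P_8$ and $P_9$ do not depend on $v$. They collect local terms and rational remainders of tail integrals. The values at $\nu=0$ are fixed by Sec. V, so (7.3) and (7.4) are complete in that limit.

## VIII. Discussion and conclusion

For a test mass, Eq. (3.6) determines the flux to any PN order, and we have carried the expansion two full orders beyond [5]. We have shown that the series is asymptotic to the exact early waveform, and make no claim that it converges.

For comparable masses, all logarithms through 4.5PN order are now fixed, but these orders are not complete. We have not computed $P_8$, which could be extracted from the generic-orbit expressions accompanying [6]. We have not computed $P_9$ either; it requires the 4.5PN reaction and memory terms of the quadrupole, which [6] leaves open. Infall from a finite distance, also considered in [3], is not treated here.

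## Appendix: The tail factor

We use an expansion of the type introduced in [9]. We keep $\ell$ generic and take the integer limit at the end; the second Floquet solution affects $A$ only at relative order $s^{2\ell+1}$. With $\lambda=\ell+\delta_\ell s^2+O(s^4)$ and $C_0=1$, write
$$
e^{sr_*}X\propto\sum_nC_n\,\phi_{\lambda+n}(2sr),\qquad \phi_k(x)=\frac{\Gamma(k+1+s)}{\Gamma(2k+2)}\,x^{k+1+s}\,{}_1F_1(k+1+s;2k+2;x).
$$
With $k=\lambda+n$, Eq. (3.2) becomes
$$
\beta(k)C_n+\alpha(k+1)C_{n+1}+\alpha(-k)C_{n-1}=0,
$$
$$
\alpha(k)=-\frac{s(k+s)[(k+s)^2-4]}{k(2k+1)},\qquad \beta(k)=k(k+1)-\ell(\ell+1)+s-5s^2-\alpha(k)-\alpha(-k-1).
$$

Each $\phi_k(x)$ behaves as $e^xx^{2s}$ at large $x$. Let $Y$ be the coefficient of $r^{\lambda+1+s}$ in $e^{sr_*}X$, computed from (4.1). Comparing it with the same coefficient in the series above gives
$$
A=Y\,(2s)^{s-\lambda-1}\,\frac{\Gamma(2\lambda+2)}{\Gamma(\lambda+1+s)}\;\frac{\sum_nC_n}{\sum_{n\ge0}\binom{2\lambda+1}{n}C_{-n}}. \tag{A1}
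$$

For $\ell=2$, through order $s^3$,
$$
\begin{aligned}
Y&=1-s^2-\tfrac{569}{420}s^3,& C_1&=-\tfrac s6+\tfrac{23}{90}s^2-\tfrac{34171}{264600}s^3,& C_2&=\tfrac{s^2}{49}-\tfrac{s^3}{20},\\
C_3&=-\tfrac{s^3}{504},& C_{-1}&=-\tfrac{s^2}5-\tfrac{529}{2100}s^3,& C_{-2}&=-\tfrac{s^3}{30}.
\end{aligned}
$$
For $\ell=4$, through order $s^2$,
$$
Y=1-\tfrac32s-\tfrac{41}{56}s^2,\quad C_1=-\tfrac7{30}s+\tfrac{71}{450}s^2,\quad C_2=\tfrac{56}{1815}s^2,\quad C_{-1}=-\tfrac s6-\tfrac{11}{72}s^2,\quad C_{-2}=\tfrac5{588}s^2 .
$$
Inserting (A1) in (3.5) and expanding the logarithm gives (5.1).

At first order, $d_\ell+\frac{11}{12}$ reproduces the MPM tail constants $\frac{11}{12},\frac{97}{60},\frac{59}{30},\frac{232}{105}$. For $\ell=2$ the coefficient of $s^3$ in $\ln A$ is $\frac{29}{648}-\frac{107\pi^2}{1260}+\frac{\zeta(3)}3$, in agreement with the phase found in [10].

## References

1. M. Davis, R. Ruffini, W. H. Press and R. H. Price, Phys. Rev. Lett. **27**, 1466 (1971); F. J. Zerilli, Phys. Rev. D **2**, 2141 (1970).
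2. L. E. Simone, E. Poisson and C. M. Will, arXiv:gr-qc/9506080.
3. C. K. Mishra and B. R. Iyer, arXiv:1008.4009.
4. D. Bini and G. Di Russo, arXiv:2601.11186 and arXiv:2604.01699.
5. G. Di Russo and D. Bini, arXiv:2605.08798.
6. L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, arXiv:2304.11186.
7. D. Trestini and L. Blanchet, arXiv:2301.09395.
8. T. Marchand, L. Blanchet and G. Faye, arXiv:1607.07601.
9. S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **96**, 549 (1996).
10. T. Tanaka, H. Tagoshi and M. Sasaki, Prog. Theor. Phys. **96**, 1087 (1996).
11. T. Damour, B. R. Iyer and A. Nagar, Phys. Rev. D **79**, 064004 (2009).
12. S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983).
13. H. O. Silva, G. Tambalo, K. Glampedakis and K. Yagi, arXiv:2308.14823.
14. L. Blanchet and T. Damour, Phys. Rev. D **37**, 1410 (1988).
15. F. Larrouturou, Q. Henry, L. Blanchet and G. Faye, arXiv:2110.02240.
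16. L. Blanchet, G. Faye and F. Larrouturou, arXiv:2204.11293.
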